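\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\bC}{\mathbf C}
\newcommand{\bK}{\mathbf K}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title[Quasi-greediness for bounded quotient gaps]{Quasi-greediness for sequences with bounded quotient gaps: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
T. Oikhberg asked whether a basis must be quasi-greedy if its greedy sums are uniformly bounded along a sequence $\n=(n_k)_k$ with $\sup_k n_{k+1}/n_k<\infty$. M. Berasategui and P. M. Bern\'a proved that this is so for all Markushevich bases, using the theory of nearly unconditional bases. We give a direct proof, in which the only analytic tool is the triangle inequality. It provides an explicit constant, and it also applies to weak greedy sums and to quasi-Banach spaces.
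\end{abstract}
\maketitle

\section{Introduction and background}\label{sec:intro}

Let $\X$ be an infinite dimensional Banach space, real or complex. In this note, a \emph{basis} is a sequence $\B=(\be_i)_{i\in\N}$ that spans a dense subspace of $\X$ and has biorthogonal functionals $(\be_i^*)_{i\in\N}\subset\X^*$, both sequences being semi-normalized. It is a \emph{Markushevich basis} if these functionals separate the points of $\X$. For $x\in\X$ and a finite set $A\subset\N$, we write
$$
P_A(x):=\sum_{i\in A}\be_i^*(x)\be_i,\qquad\text{and we put}\qquad \alpha:=\sup_{i\in\N}\|\be_i\|\|\be_i^*\|<\infty.
$$

The Thresholding Greedy Algorithm of S. V. Konyagin and V. N. Temlyakov \cite{KT} approximates $x$ by the \emph{greedy sums} $P_A(x)$, where $A$ is a \emph{greedy set} for $x$, that is, a finite set such that
$$
|\be_i^*(x)|\ge|\be_j^*(x)|\qquad\forall i\in A,\ \forall j\notin A.
$$
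T. Oikhberg \cite{O} proposed restricting the cardinality of $A$ to a strictly increasing sequence of positive integers $\n=(n_k)_{k\in\N}$.

\begin{definition}\label{def:nqg}
A basis is $\n$-quasi-greedy if there is $\bC\ge1$ such that
\begin{equation}\label{eq:nqg}
\|x-P_A(x)\|\le\bC\|x\|
\end{equation}
for every $x\in\X$ and every greedy set $A$ for $x$ with $|A|\in\n$. It is quasi-greedy if this holds with $\n=\N$.
\end{definition}

Bounding $\|P_A(x)\|$ instead of $\|x-P_A(x)\|$ gives the same notion, and changes the constant by at most $1$. The property is equivalent to the convergence of the algorithm along $\n$; see \cite{Wo} for $\n=\N$ and \cite[Theorem 2.1]{O} in general.

\begin{definition}
For an integer $l\ge2$, the sequence $\n$ has $l$-bounded quotient gaps if $n_{k+1}\le l\,n_k$ for all $k$. It has bounded quotient gaps if there is such an $l$.
\end{definition}

If the quotient gaps of $\n$ are unbounded, some $\n$-quasi-greedy Schauder basis fails to be quasi-greedy \cite[Proposition 3.1]{O}. Oikhberg asked whether this can happen for other sequences \cite[Section 6]{O}. M. Berasategui and P. M. Bern\'a showed that it cannot, first for Schauder bases \cite[Theorem 5.2]{BB1} and then for Markushevich bases \cite[Theorem 2.11]{BB}. The first proof depends on the boundedness of the partial sum projections. The second, which is the only proof of the general case that we know of, has three stages. Results from \cite{BB2} and \cite{AAB} show that the basis is nearly unconditional, so that a certain thresholding function is finite. A functional inequality then shows that this function grows at most like a power of the logarithm. Finally, another functional inequality contradicts its unboundedness.

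Our purpose is to replace these three stages with one observation. The residual $x-P_A(x)$ of a greedy set whose cardinality lies in a gap of $\n$ is the \emph{average of two greedy residuals whose order belongs to $\n$}. These are residuals of the two vectors
$$
x-P_B(x)\pm\lambda P_B(x),
$$
for a suitable set $B\subset A$ and a suitable $0\le\lambda\le1$. We keep two devices from earlier work: the removal of consecutive greedy blocks, from the proof of \cite[Proposition 4.1]{O}, and the completion of a short block with the indices of the largest coefficients, from the proof of \cite[Theorem 2.11]{BB}. Remark~\ref{rem:comparison} makes the comparison precise. No result from those papers is used in the proof.

The note is arranged as follows. Section~\ref{sec:main} contains the whole proof of the theorem of Berasategui and Bern\'a. Section~\ref{sec:extensions} extends the argument to weak greedy sums and quasi-Banach spaces, and Section~\ref{sec:questions} raises a question about the constant.

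\section{$\n$-Quasi-greedy bases}\label{sec:main}

We begin with a lemma that allows us to remove a block with fewer than $n$ terms, provided that at least $n$ terms have been removed already.

\begin{lemma}\label{lem:average}
Let $\B$ be an $\n$-quasi-greedy basis, with $\bC$ as in \eqref{eq:nqg}, and let $n\in\n$. If $A$ is a greedy set for $x\in\X$ and $B\subset A$ satisfies $|A\setminus B|<n\le|B|$, then
$$
\|x-P_A(x)\|\le\bC\big(\|x\|+\|x-P_B(x)\|\big).
$$
\end{lemma}

\begin{proof}
Since $1\le n-|A\setminus B|\le|B|$, we can let $D$ consist of $n-|A\setminus B|$ elements of $B$ at which $|\be_i^*(x)|$ is largest, breaking ties arbitrarily. Then $E:=D\cup(A\setminus B)$ has $n$ elements. Set
$$
a:=\min_{i\in A}|\be_i^*(x)|,\qquad b:=\min_{i\in D}|\be_i^*(x)|.
$$
As $0\le a\le b$, there is $\lambda\in[0,1]$ with $\lambda b=a$. Define
$$
v:=x-P_B(x),\qquad y_\pm:=v\pm\lambda P_B(x)=(1\mp\lambda)v\pm\lambda x.
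$$
For either sign,
\begin{equation}\label{eq:coefficients}
|\be_i^*(y_\pm)|=
\begin{cases}
\lambda|\be_i^*(x)|\ge\lambda b=a & \text{if } i\in D,\\
|\be_i^*(x)|\ge a & \text{if } i\in A\setminus B,\\
\lambda|\be_i^*(x)|\le\lambda b=a & \text{if } i\in B\setminus D,\\
|\be_i^*(x)|\le a & \text{if } i\notin A.
\end{cases}
\end{equation}
Thus $E$ is a greedy set of cardinality $n$ for both $y_+$ and $y_-$. Since $P_E(v)=P_{A\setminus B}(x)$ and $v=\frac12(y_++y_-)$, we have
\begin{equation}\label{eq:average}
x-P_A(x)=v-P_E(v)=\frac{y_+-P_E(y_+)}{2}+\frac{y_--P_E(y_-)}{2}.
\end{equation}
Applying \eqref{eq:nqg} to $y_+$ and $y_-$, we obtain
\[
\|x-P_A(x)\|\le\frac{\bC}{2}\big(\|y_+\|+\|y_-\|\big)\le\bC\big(\lambda\|x\|+\|v\|\big).\qedhere
\]
\end{proof}

The main theorem follows by division with remainder. The basis need not be assumed to be Markushevich.

\begin{theorem}\label{thm:main}
Let $\n$ have $l$-bounded quotient gaps. Then every $\n$-quasi-greedy basis of a Banach space $\X$ is quasi-greedy. More precisely, with $\bC$ as in \eqref{eq:nqg},
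$$
\|x-P_A(x)\|\le\max\big\{1+(n_1-1)\alpha,\ \bC+\bC^{l}\big\}\|x\|
$$
for every $x\in\X$ and every greedy set $A$ for $x$.
\end{theorem}

\begin{proof}
If $|A|<n_1$, then $\|P_A(x)\|\le(n_1-1)\alpha\|x\|$, which gives the estimate. Otherwise, let $n$ be the largest term of $\n$ with $n\le|A|$. Then $|A|<l\,n$, so
$$
|A|=qn+r\qquad\text{with}\qquad 1\le q\le l-1,\quad 0\le r<n.
$$
List the elements of $A$ so that $|\be_i^*(x)|$ is non-increasing and, for $0\le j\le q$, let $B_j$ consist of the first $jn$ of them. For $j<q$, the block $B_{j+1}\setminus B_j$ is a greedy set of cardinality $n$ for $x-P_{B_j}(x)$, so
$$
\|x-P_{B_{j+1}}(x)\|\le\bC\|x-P_{B_j}(x)\|.
$$
Hence $\|x-P_{B_q}(x)\|\le\bC^q\|x\|$. Since $|A\setminus B_q|=r<n\le|B_q|$, Lemma~\ref{lem:average} yields
\[
\|x-P_A(x)\|\le\bC(1+\bC^q)\|x\|\le(\bC+\bC^l)\|x\|.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:comparison}
The set $E=D\cup(A\setminus B)$ already appears in Case (ii).1 of the proof of \cite[Theorem 2.11]{BB}, as a greedy set for a vector of the form $x-P_B(x)+\mu P_D(x)$. Estimating that vector requires a bound for $\mu P_D(x)$. As $|D|$ need not belong to $\n$, this succeeds there only when $\mu$ is small, and the remaining case is what calls for the growth estimate on the thresholding function.

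Lemma~\ref{lem:average} makes two changes. We rescale all of $P_B(x)$, whose norm is under control, by a factor that places the threshold $a$ between the coefficients in $D$ and those in $B\setminus D$. (A vector is also rescaled on one side of a greedy projection in \cite[Section 3]{BB1}, for a different purpose.) This leaves an unwanted term $\pm\lambda P_{B\setminus D}(x)$ in the residual, and the standard device of averaging over signs cancels it. Thus $P_D(x)$ never has to be estimated.
\end{remark}

\section{Weak greedy sums and quasi-Banach spaces}\label{sec:extensions}

For $0<t\le1$, a finite set $A$ is \emph{$t$-greedy} for $x$ if $|\be_i^*(x)|\ge t|\be_j^*(x)|$ whenever $i\in A$ and $j\notin A$. A basis is \emph{$\n$-$t$-quasi-greedy} with constant $\bC\ge 1$ if \eqref{eq:nqg} holds for all $t$-greedy sets with cardinality in $\n$. Greedy sets are $t$-greedy, so Theorem~\ref{thm:main} applies to such bases. Its proof in fact bounds all $t$-greedy sums, and it does not need local convexity.

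By the Aoki--Rolewicz theorem, every quasi-norm is equivalent to a $p$-norm for some $0<p\le1$, that is, to a quasi-norm with $\|x+y\|^p\le\|x\|^p+\|y\|^p$. It is therefore enough to consider $p$-Banach spaces, where the definitions above are unchanged (see \cite{AABW}).

\begin{proposition}\label{prop:extension}
Let $0<p,t\le1$, and let $\n$ have $l$-bounded quotient gaps. If a basis of a $p$-Banach space $\X$ is $\n$-$t$-quasi-greedy with constant $\bC$, then
$$
\|x-P_A(x)\|^p\le\max\big\{1+(n_1-1)\alpha^p,\ 2^{1-p}(\bC^p+\bC^{lp})\big\}\|x\|^p
$$
for every $x\in\X$ and every $t$-greedy set $A$ for $x$.
\end{proposition}

\begin{proof}
If $|A|<n_1$, then $\|P_A(x)\|^p\le(n_1-1)\alpha^p\|x\|^p$. Otherwise, define $n$, $q$ and $B_j$ as in the proof of Theorem~\ref{thm:main}. Each block $B_{j+1}\setminus B_j$ is $t$-greedy for $x-P_{B_j}(x)$, so $v:=x-P_{B_q}(x)$ satisfies $\|v\|\le\bC^{l-1}\|x\|$.

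Define $E$, $\lambda$ and $y_\pm$ as in the proof of Lemma~\ref{lem:average}, with $B=B_q$. Then \eqref{eq:coefficients} holds with $a/t$ in place of $a$ in its last line, so $E$ is $t$-greedy for $y_+$ and $y_-$. By concavity, $(1-\lambda)^p+(1+\lambda)^p\le2$. Hence \eqref{eq:average} gives
\begin{align*}
\|x-P_A(x)\|^p&\le2^{-p}\bC^p\big(\|y_+\|^p+\|y_-\|^p\big)\\
&\le2^{1-p}\bC^p\big(\|x\|^p+\|v\|^p\big)\le2^{1-p}(\bC^p+\bC^{lp})\|x\|^p.\qedhere
\end{align*}
\end{proof}

\section{Open questions}\label{sec:questions}

For a Schauder basis of a Banach space with basis constant $\bK$, \cite[Theorem 5.2]{BB1} bounds the greedy sums of order at least $n_1$ by $2(1+\bC)\bK(l-1+\bK)\|x\|$. This is linear in $l$, whereas the bound in Theorem~\ref{thm:main} is free of $\bK$ but exponential in $l$. We do not know whether both advantages can be combined.

\begin{question}
Can $\bC+\bC^l$ be replaced in Theorem~\ref{thm:main} by a function of $\bC$ and $l$ that grows polynomially in $l$ for each fixed $\bC$?
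\end{question}

\begin{thebibliography}{9}

\bibitem{AAB} F. Albiac, J. L. Ansorena and M. Berasategui, \emph{Elton's near unconditionality of bases as a threshold-free form of greediness}, J. Funct. Anal. \textbf{285} (2023), 110060.

\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. \textbf{560} (2021), 1--88.

\bibitem{BB1} M. Berasategui and P. M. Bern\'a, \emph{Quasi-greedy bases for sequences with gaps}, Nonlinear Anal. \textbf{208} (2021), 112294.

\bibitem{BB} M. Berasategui and P. M. Bern\'a, \emph{Greedy-like bases for sequences with gaps}, arXiv:2009.02257.

\bibitem{BB2} M. Berasategui and P. M. Bern\'a, \emph{Extensions of democracy-like properties for sequences with gaps}, arXiv:2205.04226.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

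\bibitem{O} T. Oikhberg, \emph{Greedy algorithm with gaps}, J. Approx. Theory \textbf{225} (2018), 176--190.

\bibitem{Wo} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\end{thebibliography}

\end{document}
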